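# Reflected diffusion models can be sampled with few score evaluations

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing statistical guarantees for reflected diffusion models assume that the backward equation is simulated exactly. We remove this assumption. For every convex body in $\mathbb R^D$, every target distribution and every score network with $L^2$ error $\varepsilon$, we construct a sampler within total variation distance $\varepsilon+\delta$ of the early-stopped target. It evaluates the network $O(D\ell^3)$ times on average, where $\ell$ is logarithmic in $D$, $1/\delta$ and the inverse stopping time. On the hypercube the count is linear in the intrinsic dimension of the data and only polylogarithmic in $D$, even if the data touch the boundary. The main tool is a dimension-free simulation theorem. A projected Euler chain with any number of steps and any Borel drift bounded by $\beta$ can be sampled at time $T$ from $1+\beta^2T$ drift evaluations, up to a logarithmic factor, and this order is optimal. As a consequence, the estimation rate of Holk, Strauch and Trottner is attained with $O(\log^3 n)$ network evaluations.

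## 1 Introduction

Score-based diffusion models [26] generate data by running a stochastic differential equation whose drift is a trained network. Many data sets obey hard constraints, such as bounds on pixel values. Reflected diffusion models [13, 22] enforce them by confining both the noising and the generating process to a given domain. Holk, Strauch and Trottner [18, 19] developed the statistical theory of these models and showed in [19] that their rate depends on the intrinsic dimension of the data. Their bounds concern the exact solution of the backward equation. Accounting for the error of a sampler that can actually be run is posed as an open problem in [19, Section 4].

For unconstrained models this error is well understood. With cost measured in network evaluations, an $L^2$-accurate score suffices for polynomial cost [11]. The cost can be made nearly linear in the ambient dimension [6] or the intrinsic dimension [21, 24], and polylogarithmic in the accuracy [9, 15]. These results rest on Gaussian transition kernels. In a convex body the kernel is not explicit, the boundary may have corners, and local time enters the evolution of the score. On the hypercube the process unfolds to a free Brownian motion, but unfolding destroys low-dimensional structure, since a single data point has $2^D$ mirror images per period. We know of no previous complexity bound for reflected models under an $L^2$ assumption on the score.

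Our contributions are the following.

- We show that the projected Euler scheme can be *fast-forwarded*. Its endpoint can be sampled with a number of drift evaluations that depends neither on the number of steps, nor on the dimension, nor on the constraint set, nor on any regularity of the drift.
- On *every convex body* we obtain a sampler that uses $\widetilde O(D)$ score evaluations, with polylogarithmic dependence on the accuracy and no assumption on the target.
- On the *hypercube* we replace $D$ by the intrinsic dimension. The sampler uses only the usual score network and does not know the support.
- We make the rate of [19] an *end-to-end* guarantee.

**Forward reflected diffusion.** Let $K\subset\mathbb R^D$ be a convex body, $\Pi$ the Euclidean projection onto $K$, and $\mu$ a probability measure on $K$. The forward process is
$$dX_t=dB_t+\mathbf n(X_t)\,dL_t,\qquad X_0\sim\mu. \tag{1}$$
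Here $\mathbf n$ is an inward unit normal, and $L$ is nondecreasing and grows only on $\partial K$. Equation (1) has a unique strong solution [27]. Its transition density $q_t$ is symmetric, positive and continuous on $(0,\infty)\times K\times K$, and is a smooth solution of the heat equation in the interior [4]. We write $p_t$ for the density of $X_t$ and $s_0(x,t)=\nabla\log p_t(x)$.

**Time reversal and generative sampling.** Run backwards from a time $\overline T$, the process solves
$$dZ_u=c(Z_u,u)\,du+dB_u+\mathbf n(Z_u)\,dL_u \tag{2}$$
with $c(x,u)=s_0(x,\overline T-u)$. A reflected diffusion model replaces $s_0$ by an estimate $s$ and stops at a small noise level $\underline T\in(0,1]$.

**Discretisation.** The projected Euler scheme for (2) is
$$Z_{j+1}=\Pi\big(Z_j+\eta\,c(Z_j,j\eta)+\sqrt\eta\,\xi_j\big),\qquad \xi_j\ \text{i.i.d. }\mathcal N(0,I_D). \tag{3}$$
We use it on a very fine grid but evaluate the network at only a few random steps. We therefore count two costs separately. A *score evaluation* is a call to $s$. A *geometric step* is a projection, a Gaussian draw or an evaluation of an explicit function, and does not involve the network.

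**Error metric.** We measure the total variation distance $\mathrm{TV}$ between the law $\widehat\mu$ of the output and $p_{\underline T}$. Itô's formula gives $\mathbb E|X_t-X_0|^2\le Dt$, so
$$\mathcal W_1(\widehat\mu,\mu)\le\sqrt{D\underline T}+\operatorname{diam}(K)\,\mathrm{TV}(\widehat\mu,p_{\underline T}).$$

**Assumptions and main result.** Fix $\delta\in(0,1/2)$ and put $\ell=\log(8D/(\delta\underline T))$. Define
$$t_0=\underline T,\qquad \tau_i=t_i\wedge1,\qquad t_{i+1}=t_i+\tau_i .$$
Let $J$ be the first index with $t_J\ge2\log_2(8D/\delta)+2$, and set $\overline T=t_{J+1}$. Then $J\lesssim\ell$. Unless stated otherwise, the constants $C$, $c_0$ and those implied by $\lesssim$ and $\asymp$ are universal.

- **(H1)** The estimate $s$ is $\Lambda$-Lipschitz on each set $K\times[t_{i-1},t_i)$, and
$$\int_{\underline T}^{\overline T}\mathbb E|s(X_t,t)-s_0(X_t,t)|^2\,dt\le\varepsilon^2 .$$
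- **(H2)** The body $K$ has diameter at most $1$ and contains a known ball of radius $r_K$.
- **(H3)** We have $K=[0,1]^D$, and for a known $k\ge1$ the support of $\mu$ is covered by at most $e^k$ balls of radius $\sqrt{k\underline T}$.

The constants $\Lambda$ and $r_K$ will affect only the number of geometric steps. The diameter bound in (H2) is a normalisation. Assumption (H3) is the metric entropy notion of intrinsic dimension, as in [9, 21]. It holds with $k=O(d\ell)$ for a fixed compact $d$-dimensional manifold. It also holds with $k\lesssim d\ell$ for $d$-sparse vectors, which lie on the boundary of the cube.

> **Theorem (informal).** Assume (H1). There is a sampler with $\mathrm{TV}(\widehat\mu,p_{\underline T})\le\varepsilon+\delta$ whose expected number of score evaluations is $O(D\ell^3)$ under (H2), and $O((k+\ell)\ell^9)$ under (H3). Its expected number of geometric steps is polynomial.

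The precise statement is Theorem 3.6.

**Organisation of the paper.** Section 2 collects the probabilistic estimates. Section 3 constructs the sampler, proves the fast-forwarding theorem and derives the main result. Section 4 compares with earlier work and states the limitations. The remaining proofs are in the appendices.

## 2 Probabilistic analysis

The lemmas of this section are proved in Appendix A.

We begin with a change of measure that imitates a single displacement of the projected walk. Here $K$ may be any nonempty closed convex set. Let $a_j\colon K\to\mathbb R^D$ be $\lambda$-Lipschitz, put $\Psi_j(x)=x+\eta a_j(x)$, and consider the *reference chain*
$$Y_{j+1}=\Pi\big(\Psi_j(Y_j)+\sqrt\eta\,\xi_j\big),\qquad \mathcal F_j=\sigma(Y_0,\xi_0,\dots,\xi_{j-1}). \tag{4}$$
Fix $i<l$ and an $\mathcal F_i$-measurable vector $v$. Starting from $d_i=v$, define for $j=i,\dots,l-1$
$$u_j=\frac{d_j}{l-j},\qquad \widetilde Y_{j+1}=\Pi\big(\Psi_j(Y_j)+d_j-u_j+\sqrt\eta\,\xi_j\big),$$
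and, if $j+1<l$, put $d_{j+1}=\Psi_{j+1}(\widetilde Y_{j+1})-\Psi_{j+1}(Y_{j+1})$. Finally, let
$$\mathcal E_{i,l}(v)=\exp\sum_{j=i}^{l-1}\Big(\frac{\langle u_j,\xi_j\rangle}{\sqrt\eta}-\frac{|u_j|^2}{2\eta}\Big),\qquad \varsigma^2=\frac{e^{2\lambda\eta(l-i)}|v|^2}{\eta(l-i)} .$$
Computing $\mathcal E_{i,l}(v)$ takes $O(l-i)$ geometric steps.

**Lemma 2.1.** *Let $\phi$ be bounded and Borel, and let $p\ge1$.*

*(a) $\mathbb E[\mathcal E_{i,l}(v)\phi(Y_l)\mid\mathcal F_i]$ is the conditional expectation of $\phi$ at step $l$ for the chain (4) in which $\Psi_i(Y_i)$ is replaced by $\Psi_i(Y_i)+v$.*

*(b) $\mathbb E[\mathcal E_{i,l}(v)^p\mid\mathcal F_i]\le e^{p(p-1)\varsigma^2/2}$.*

*(c) If $p\varsigma^2\le1$, then $\mathbb E[|\mathcal E_{i,l}(v)-1|^p\mid\mathcal F_i]^{1/p}\le C_1\sqrt p\,\varsigma$ for a universal $C_1\ge1$.*

The same coupling gives all the heat kernel estimates that we need on a general body. Let $K$ have diameter at most $R\ge1$ and contain a ball of radius $r_K$. For $t>0$ write $\tau=t\wedge1$ and $H_\tau=1+\frac D2\log(4R^2/\tau)$.

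**Lemma 2.2.** *For every $\mu$ and $t>0$:*

*(a) $\mathbb P\big(\tau|s_0(X_t,t)|^2>4(H_\tau+u)\big)\le e^{-u}$ for all $u\ge0$.*

*(b) $\mathbb P\big(\operatorname{dist}(X_t,\partial K)<\rho\big)\le\frac{2\rho}{r_K}\big(D+2R\sqrt{H_\tau/\tau}\big)$ for all $\rho>0$.*

*(c) If $\operatorname{diam}K\le1$ or $K=[0,1]^D$, then $\mathrm{TV}(q_t(x,\cdot),p_t)\le D\,2^{-\lfloor t/2\rfloor}$ for all $x\in K$.*

**Lemma 2.3.** *Let $0<h<t$. Given $X_t=x$, the path $(X_{t-u})_{u\le h}$ solves (2) with drift $s_0(\cdot,t-u)$. If $c$ is bounded and Borel, the relative entropy of this path with respect to the solution of (2) with drift $c$, started at $x$, is at most*
$$\frac12\int_0^h\mathbb E\big[|s_0(X_{t-u},t-u)-c(X_{t-u},u)|^2\mid X_t=x\big]\,du .$$

On the hypercube, $q_t$ is a product of copies of the kernel $\mathsf q_t$ of $[0,1]$. The process started at $y$ has the law of $f(y+B_t)$, where $f(z)=\operatorname{dist}(z,2\mathbb Z)$ acts coordinatewise [19, Section 2]. Define
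$$g_t(y,x)=\partial_x\log\mathsf q_t(y,x),\qquad F_t(y)=\int_0^1x\,\mathsf q_t(y,x)\,dx .$$
These functions also act coordinatewise on vectors. Thus $g_t(y,\cdot)$ is the score of the point mass at $y$.

Near the boundary, $y$ has little influence on the law of $X_t$, so Euclidean distance is not the right way to compare starting points. The next lemma shows that $|F_t(y)-F_t(y')|$ is.

**Lemma 2.4.** *For $x,y\in[0,1]$ and $t>0$, with $\tau=t\wedge1$:*

*(a) $F_t'(y)\le1$ and $F_t'(y)\asymp e^{-\pi^2t/2}\min\{1,\operatorname{dist}(y,\{0,1\})/\sqrt\tau\}$.*

*(b) Every derivative of $\log\mathsf q_t$ in $(x,y)$ of order $j\in\{1,2,3\}$ is bounded in absolute value by $C\tau^{-j/2}(1+|x-y|/\sqrt\tau)^j$.*

*(c) $0\le\tau\,\partial_yg_t(y,x)\lesssim F_t'(y)\,(1+|x-y|/\sqrt\tau)^3$.*

*(d) If $\operatorname{dist}(x,\{0,1\})\ge\sqrt\tau/4$, then $\tau\,\partial_yg_t(y,x)\gtrsim F_t'(y)$.*

For low-dimensional data, the score is close to that of a single point.

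**Lemma 2.5.** *Assume (H3). For $t\ge\underline T$ and $u\ge1$,*
$$\mathbb P\Big(|s_0(X_t,t)-g_t(X_0,X_t)|^2>C\,\frac{u^3(k+u)}{\tau}\Big)\le CD^{3/2}\tau^{-1/2}e^{-u/2}.$$

## 3 Sampling complexity

### 3.1 Error decomposition

Write $[z]_\beta$ for the projection of $z$ onto the centred ball of radius $\beta$. Each Lipschitz piece of $s$ is extended continuously to its closed time interval.

> **Algorithm 1 (the sampler).**
> 1. Starting from the centre of the inner ball, run (3) with $c=0$ for time $t_J$. Call the result $x$.
> 2. For $i=J,\dots,1$:
>    - (a) Choose a radius $\beta_i$ and a bounded Lipschitz reference drift $a^{(i)}$ on $K\times[t_{i-1},t_i]$. The drift may depend on $x$ and on fresh randomness.
>    - (b) Put $c^{(i)}=a^{(i)}+[s-a^{(i)}]_{\beta_i}$.
>    - (c) Consider the chain (3) started at $x$, with drift $c^{(i)}(\cdot,t_i-u)$ and horizon $t_i-t_{i-1}$. Replace $x$ by a sample of its endpoint, obtained from Theorem 3.3.
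> 3. Return $x$.

The *idealised sampler* starts from $p_{t_J}$ and solves (2) exactly in step (c). Let $\mu^\circ$ be the law of its output. Apart from initialisation, the error of Algorithm 1 has three parts: the error of $\mu^\circ$, the grid error, and the error of fast-forwarding. We bound the first two here.

In the next statement, $X$ is the forward process and $a^{(i)}$ is generated from $X_{t_i}$ with independent randomness.

**Proposition 3.1.** *Assume (H1). Let $G_i$ be an event determined by $X_{t_i}$ and the fresh randomness of stage $i$, and put*
$$\chi^2=\sum_{i=1}^J\int_{t_{i-1}}^{t_i}\mathbb E\Big[\mathbf 1_{G_i}\big(|s_0(X_t,t)-a^{(i)}(X_t,t)|-\beta_i\big)_+^2\Big]dt .$$
*Then $\mathrm{TV}(\mu^\circ,p_{\underline T})\le\frac12(\varepsilon+\chi)+\sum_i\mathbb P(G_i^c)$.*

*Proof.* Consider three joint laws of the path and the auxiliary variables of the idealised sampler. The law $\mathbf P$ uses the drift $s_0$, the law $\mathbf Q$ uses $c^{(i)}$, and $\mathbf Q'$ uses $c^{(i)}$ on $G_i$ and $s_0$ on $G_i^c$. By Lemma 2.3, $\mathbf P$ is the law of the reversed forward process together with the auxiliary variables.

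Projections onto balls are 1-Lipschitz, so
$$|s_0-c^{(i)}|\le|s_0-s|+(|s_0-a^{(i)}|-\beta_i)_+ .$$
Lemma 2.3, the chain rule and Pinsker's inequality give $\mathrm{TV}(\mathbf P,\mathbf Q')\le(\varepsilon+\chi)/2$. The laws $\mathbf Q$ and $\mathbf Q'$ agree on $G=\bigcap_iG_i$. Hence every event $E$ satisfies
$$\mathbf P(E)\le\mathbf P(E\cap G)+\mathbf P(G^c)\le\mathbf Q(E)+\mathrm{TV}(\mathbf P,\mathbf Q')+\mathbf P(G^c). \qquad\square$$

The following bound is proved in Appendix B.

**Proposition 3.2.** *Let $K$ have diameter at most $R$ and contain a ball of radius $r_K$. Let $c$ be bounded by $\bar\beta$ and $\bar\Lambda$-Lipschitz on $K\times[0,T]$, and let $\eta=T/N$. Suppose that $N$ exceeds a universal polynomial in $D,R,1/r_K,\bar\beta,\bar\Lambda,T,1/T$ and $1/\delta$. Then, from any common starting point, the laws of (2) at time $T$ and of (3) at step $N$ are within total variation distance $\delta$.*

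### 3.2 Fast-forwarding the projected Euler scheme

**Theorem 3.3.** *Let $K\subset\mathbb R^D$ be nonempty, closed and convex. Let $a_j\colon K\to\mathbb R^D$ be $\lambda$-Lipschitz, and let $b_j\colon K\to\mathbb R^D$ be Borel with $|b_j|\le\beta$. Consider the chain*
$$Z_{j+1}=\Pi\big(Z_j+\eta a_j(Z_j)+\eta b_j(Z_j)+\sqrt\eta\,\xi_j\big),\qquad Z_0=x,$$
*and put $T=N\eta$. For $\delta\in(0,1/2)$, one can sample a law within total variation distance $\delta$ of that of $Z_N$ using, in expectation, at most*
$$C\Big(1+\lambda T+\beta^2T\log\frac{2+\lambda T+\beta^2T}{\delta}\Big)$$
*evaluations of the $b_j$ and at most $CN$ geometric steps. Evaluations of the $a_j$ count as geometric steps.*

The idea is to expand the transition operator in the steps at which $b$ acts. By Lemma 2.1, every term of the expansion is a weight on one reference path. A step followed by $\gamma-1$ steps without $b$ contributes a factor of size $\beta\sqrt{\eta/\gamma}$. Over a block of $m$ steps these sizes sum to $O(\beta\sqrt{m\eta})$, however small $\eta$ is. A single randomly chosen term therefore estimates the whole expansion accurately enough for rejection sampling.

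> **Algorithm 2 (one block of $m$ steps from $x$).** Repeat until acceptance:
> 1. Draw $\kappa\ge1$ with $\mathbb P(\kappa=j)=2^{-j}$. Draw gaps $\gamma_r=\lceil mU_r^2\rceil$ for $r\le\kappa$, with $U_r$ independent and uniform on $(0,1)$. Set $i_{\kappa+1}=m$ and $i_r=i_{r+1}-\gamma_r$.
> 2. Simulate the reference chain (4) for $m$ steps from $Y_0=x$.
> 3. If $i_1<0$, set $W=1$. Otherwise, with $\omega(\gamma)=(\sqrt\gamma-\sqrt{\gamma-1})/\sqrt m$, set
> $$W=1+\prod_{r=1}^\kappa\frac{2}{\omega(\gamma_r)}\Big(\mathcal E_{i_r,i_{r+1}}\big(\eta\,b_{i_r}(Y_{i_r})\big)-1\Big).$$
> 4. Accept $Y_m$ with probability $\overline W/2$, where $\overline W=\min\{2,\max\{0,W\}\}$.

*Proof of Theorem 3.3.* We may assume $\beta>0$. Put
$$C_0=16e^4C_1^2,\qquad p=2\log\frac{4C_0(2+\lambda T+\beta^2T)}{\delta},\qquad \frac1h=\lambda+C_0\,p\,\beta^2 .$$
If $\eta>h$, then $N\le T/h$ and we run the chain directly. Otherwise we split it into at most $1+2T/h$ blocks, each with $m\eta\le h$, and apply Algorithm 2 to each block.

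*Step 1: the weight is unbiased.* Let $Q_j$ and $P_j$ be the one-step operators of $Y$ and $Z$, and put $\Delta_j=P_j-Q_j$. Lemma 2.1(a) gives
$$\mathbb E\big[\big(\mathcal E_{i,l}(\eta b_i(Y_i))-1\big)\phi(Y_l)\mid\mathcal F_i\big]=\Delta_iQ_{i+1}\cdots Q_{l-1}\phi(Y_i).$$
Expand $P_0\cdots P_{m-1}=(Q_0+\Delta_0)\cdots(Q_{m-1}+\Delta_{m-1})$, and index the terms by the set $S=\{i_1<\dots<i_\kappa\}$ of positions at which $\Delta$ is chosen. Conditioning successively on $\mathcal F_{i_\kappa},\dots,\mathcal F_{i_1}$ yields
$$\mathbb E\,\phi(Z_m)=\sum_{S\subset\{0,\dots,m-1\}}\mathbb E\Big[\phi(Y_m)\prod_{r=1}^{|S|}\Big(\mathcal E_{i_r,i_{r+1}}\big(\eta b_{i_r}(Y_{i_r})\big)-1\Big)\Big].$$
The gaps have law $\omega$, so Algorithm 2 selects a nonempty set $S$ with probability $\prod_r\omega(\gamma_r)/2$. Therefore $\mathbb E[W\phi(Y_m)]=\mathbb E\,\phi(Z_m)$.

*Step 2: the weight is close to one.* Since $\lambda m\eta\le1$, a factor with gap $\gamma$ has $\varsigma^2\le e^2\eta\beta^2/\gamma$. In particular, $p\varsigma^2\le1$. Also $1/\omega(\gamma)\le2\sqrt{\gamma m}$. By Lemma 2.1(c), the conditional $L^p$ norm of each factor of $W-1$ is at most
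$$4\sqrt{\gamma m}\cdot C_1\sqrt p\,e\,\beta\sqrt{\eta/\gamma}\le4eC_1\sqrt{p\beta^2h}\le e^{-1}.$$
Successive conditioning gives $\mathbb E|W-1|^p\le e^{-p}$. Since $|W-\overline W|\le|W-1|^p$, we obtain $\mathbb E|W-\overline W|\le e^{-p}$.

*Step 3: error and cost.* The accepted point has law $\phi\mapsto\mathbb E[\overline W\phi(Y_m)]/\mathbb E\overline W$. As $\mathbb EW=1$, this law is within $2e^{-p}$ of that of $Z_m$, for every starting point. Summing over the blocks, the error is at most
$$2(1+2T/h)e^{-p}\le4C_0(2+\lambda T+\beta^2T)\,p\,e^{-p}\le\delta .$$
The expected number of trials per block is $2/\mathbb E\overline W\le4$. A trial uses $O(m)$ geometric steps and, on average, at most $\mathbb E\kappa=2$ evaluations of $b$. Wald's identity gives the stated costs. $\square$

Only the logarithm in Theorem 3.3 could be removed. The following lower bound is proved in Appendix B.

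**Proposition 3.4.** *Let $K=\mathbb R$, $a_j=0$ and $N\ge\beta^2T\ge576$. Suppose an algorithm samples $Z_N$ to total variation accuracy $1/10$ for all Borel drifts with $|b_j|\le\beta$. Then, for some such drift, it makes at least $\beta^2T/288$ evaluations in expectation.*

### 3.3 Reference drifts on the hypercube

With $a^{(i)}=0$, the radius $\beta_i$ must be as large as the score itself, which is of order $\sqrt{D/\tau_i}$. Under (H3) we subtract the score of a single point $\widehat y$, which we fit to a few outputs of the network.

Let $\ell_*=\lceil A\ell\rceil$ for a large universal constant $A$. At stage $i$, with current state $x$, define the windows
$$I_j=\{z\in[0,1]:|z-x_j|\le\sqrt{\ell_*\tau_i}\},\qquad j\le D .$$

1. For $r\le\ell_*$, draw independently $u_r$ uniform on $[t_i+\tau_i/2,\,t_{i+1}]$ and $\zeta_r\sim\mathcal N(0,I_D)$. Form the *probe* $x^{(r)}=f(x+\sqrt{u_r-t_i}\,\zeta_r)$ and evaluate $s(x^{(r)},u_r)$.
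2. For each coordinate $j$, take the first $r$ with $\operatorname{dist}(x_j^{(r)},\{0,1\})\ge\sqrt{u_r\wedge1}/4$. Let $\widehat y_j$ minimise $|g_{u_r}(y,x^{(r)}_j)-s_j(x^{(r)},u_r)|$ over $y\in I_j$. If there is no such $r$, set $\widehat y_j=x_j$.
3. Put $a^{(i)}_j(z,t)=g_t(\widehat y_j,z_j')$, where $z_j'$ is the point of $I_j$ nearest to $z_j$.

The minimisation in step 2 inverts a monotone scalar function. We count it as a geometric step, since bisection to precision $\sqrt{\tau_i/D}$ is enough for the proof below.

**Lemma 3.5.** *Assume (H1) and (H3). The drift $a^{(i)}$ is bounded by $C\sqrt D/\tau_i$. It is Lipschitz with constant $C\ell_*/\tau_i$ in space and $C\sqrt D/\tau_i^3$ in time. With $\beta_i^2=C\ell_*^7(k+\ell_*)/\tau_i$, there are events $G_i$ as in Proposition 3.1 such that*
$$\sum_i\mathbb P(G_i^c)\le\varepsilon^2/2\qquad\text{and}\qquad\chi\le\delta/2 .$$

*Proof.* For $t\in[t_{i-1},t_{i+1}]$ we have $t\wedge1\asymp\tau_i$, and Lemma 2.4(a) gives $F_t'\asymp F_{t_i}'$. The bounds on $a^{(i)}$ follow from Lemma 2.4(b) and the identity $\partial_tg=\frac12\partial_x(\partial_xg+g^2)$.

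Now let $x=X_{t_i}$. Given $u_r$, the pair $(X_0,x^{(r)})$ has the law of $(X_0,X_{u_r})$. Let $G_i$ be the event that $|s-s_0|^2\le4\ell_*/\tau_i$ at all probes. Markov's inequality gives
$$\mathbb P(G_i^c)\le\frac12\int_{t_i}^{t_{i+1}}\mathbb E|s(X_t,t)-s_0(X_t,t)|^2\,dt ,$$
and these bounds sum to at most $\varepsilon^2/2$.

Fix $t\in[t_{i-1},t_i]$. Outside an event of probability at most $CD^{3/2}\ell_*\underline T^{-1/2}e^{-c_0\ell_*}$, the following three statements hold.

- Every coordinate has an admissible probe in step 2. Indeed, for a given coordinate the probes are admissible independently given $x$, each with probability bounded below by a universal constant.
- For every $j$, both $X_{0,j}$ and $X_{t,j}$ lie in $I_j$. This follows from Gaussian tail bounds, because $f$ is 1-Lipschitz and $I_j=[0,1]$ when $t_i\ge1$.
- The estimate of Lemma 2.5, with $u=\ell_*$, holds at $(X_t,t)$ and at all probes.

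Suppose that they hold and that $G_i$ occurs. Since $g$ is monotone in $y$ and $X_{0,j}\in I_j$, the probe $r$ used for coordinate $j$ satisfies
$$|g_{u_r}(\widehat y_j,x_j^{(r)})-g_{u_r}(X_{0,j},x_j^{(r)})|\le|s_j(x^{(r)},u_r)-g_{u_r}(X_{0,j},x_j^{(r)})| .$$
Apply Lemma 2.4(d) and sum over $j$:
$$|F_{t_i}(\widehat y)-F_{t_i}(X_0)|^2\lesssim\tau_i^2\sum_{r\le\ell_*}|s(x^{(r)},u_r)-g_{u_r}(X_0,x^{(r)})|^2\lesssim\tau_i\,\ell_*^4(k+\ell_*).$$
The points $\widehat y_j$, $X_{0,j}$ and $X_{t,j}$ all lie in $I_j$. Lemma 2.4(c) therefore yields
$$|a^{(i)}(X_t,t)-g_t(X_0,X_t)|^2\lesssim\ell_*^7(k+\ell_*)/\tau_i .$$
Together with Lemma 2.5, this gives $|s_0-a^{(i)}|\le\beta_i$ at $(X_t,t)$.

On the exceptional event we use $|s_0-a^{(i)}|\lesssim\sqrt D/\underline T$, which holds because $s_0(x,t)=\mathbb E[g_t(X_0,x)\mid X_t=x]$. Hence
$$\chi^2\lesssim JD^{5/2}\ell_*\underline T^{-5/2}e^{-c_0\ell_*},$$
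which is at most $\delta^2/4$ when $A$ is large. $\square$

### 3.4 Main result

**Theorem 3.6.** *Assume (H1) and one of (H2), (H3). Algorithm 1 can be implemented so that the law $\widehat\mu$ of its output satisfies*
$$\mathrm{TV}(\widehat\mu,p_{\underline T})\le\varepsilon+\delta .$$
*The expected number of score evaluations is at most*
$$CD\,\ell^3\quad\text{under (H2)},\qquad\qquad C(k+\ell)\,\ell^9\quad\text{under (H3)} .$$
*The expected number of geometric steps is polynomial in $D,\Lambda,1/r_K,1/\underline T$ and $1/\delta$.*

*Proof.* We may assume $\varepsilon\le1$. Under (H3) we may also assume $k\lesssim D\ell$, since the whole cube satisfies (H3) with such a $k$.

Under (H2), take $a^{(i)}=0$, let $G_i$ be the sure event, and put
$$\beta_i^2=\frac{4(H_{\tau_{i-1}}+u)}{\tau_{i-1}},\qquad u=\log\frac{16J}{\delta^2}.$$
For $t\in[t_{i-1},t_i]$, Lemma 2.2(a) gives
$$\mathbb E(|s_0(X_t,t)|-\beta_i)_+^2\le\mathbb E(|s_0(X_t,t)|^2-\beta_i^2)_+\le4e^{-u}/\tau_{i-1}.$$
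Stage $i$ has length $\tau_{i-1}$, so $\chi\le\delta/2$. Under (H3), make the choices of Lemma 3.5. In both cases Proposition 3.1 gives $\mathrm{TV}(\mu^\circ,p_{\underline T})\le\varepsilon+\delta/4$.

The drifts $c^{(i)}$ have polynomial bounds and polynomial Lipschitz constants. By Proposition 3.2, a polynomial number of grid points makes the grid error at most $\delta/8$ in step 1 and at most $\delta/(8J)$ in each stage. By Lemma 2.2(c), the law produced in step 1 is then within $\delta/4$ of $p_{t_J}$.

In each stage, apply Theorem 3.3 with accuracy $\delta/(8J)$, taking $a=a^{(i)}$ and $b=[s-a^{(i)}]_{\beta_i}$. All these error bounds are uniform in the starting point and in $a^{(i)}$, so they add. This gives $\mathrm{TV}(\widehat\mu,\mu^\circ)\le\delta/2$.

The logarithm in Theorem 3.3 is $O(\ell)$. Under (H2) we have $\beta_i^2\tau_{i-1}\lesssim D\ell$, so a stage costs $O(D\ell^2)$ evaluations. Under (H3) a stage costs $O((k+\ell)\ell^8)$ evaluations, including the probes. There are $J\lesssim\ell$ stages. $\square$

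Theorem 3.3 does not require the network to be accurate. It reproduces the law of the learned process, so statistical results about that law carry over unchanged.

We apply this to the main theorem of [19]. It concerns $n$ samples from a density of Sobolev smoothness $\alpha$ on a $d$-dimensional affine piece of the cube, under the four assumptions stated there. For each $\delta'>0$ it provides an estimator $\widehat s_n$ and a geometric partition $(t_i')$ of $[\underline T,\overline T]$ into $O(\log n)$ intervals, with $\overline T\asymp\log n$. On $[t_{i-1}',t_i')$ the estimator is a ReLU network bounded by $O(\sqrt{\log n/(t_i'\wedge1)})$. The exact solution of (2) with this drift, started from the uniform law, has expected $\mathcal W_1$ error $O(n^{-(\alpha+1-\delta')/(2\alpha+d)})$. The constants here may depend on $D$, $\delta'$ and the model.

**Corollary 3.7.** *In this setting there is a sampler that evaluates $\widehat s_n$ only $O(\log^3n)$ times in expectation and whose output law satisfies*
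$$\mathbb E\,\mathcal W_1(\widehat\mu,\mu)=O\big(n^{-\frac{\alpha+1-\delta'}{2\alpha+d}}\big).$$

*Proof.* On each interval, apply Proposition 3.2 and Theorem 3.3 with $a=0$ and accuracy $n^{-2}$. The total error is $O(1/n)$ in total variation, and hence in $\mathcal W_1$. The products $\beta^2T$ over the intervals sum to $O(\log^2n)$. $\square$

## 4 Discussion

**Samplers for diffusion models.** For unconstrained models, Chen, Chewi, Daskalakis and Rakhlin [9] prove the bound $O(d_\star\log^3)$, where $d_\star\le D$ is the intrinsic dimension. Theorem 3.6 attains the order $D\log^3$ on every convex body. On the cube it also attains their dependence on intrinsic dimension, with more logarithmic factors. Their method integrates the score along Gaussian interpolation paths, whereas Theorem 3.3 uses no gradient structure. For constrained models, Fishman et al. [14] prove weak convergence of a Metropolis discretisation, and Nordenhög and Sharma [23] study numerical schemes with boundary conditions. Xu et al. [29] obtain polynomial bounds for Riemannian diffusion models.

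**Simulation of diffusions.** For bounded measurable drifts on $\mathbb R^D$, the randomised Euler scheme has order $1/2$ in total variation [5], which corresponds to $\delta^{-2}$ evaluations. Theorem 3.3 needs $\log(1/\delta)$. Exact simulation goes back to Beskos and Roberts [7]. Blanchet, Jin and Liu [8] recently achieved finite expected work for uniformly elliptic multivariate diffusions with bounded, differentiable coefficients. Chen, Chewi, Rakhlin and Zhang [10] use rejection on path space for Langevin-type diffusions. Theorem 3.3 is not exact, but it allows reflection and Borel drifts, and its evaluation count is dimension-free. Its proof uses only that $\Pi$ is 1-Lipschitz, and it applies equally to guided networks, whose output need not be a score.

**Origin of the techniques.** The coupling in Lemma 2.1 is a discrete coupling by change of measure [2]. For projected chains it underlies the shifted divergence method [1, 12]. Its consequences in Appendix A are Wang's Harnack inequality [28] and Hamilton's gradient estimate [16]. Randomised perturbation series are used for unbiased estimation in [3, 17], and rejection with clipped unbiased weights is used in [9]. The pathwise bound in Lemma A.1 is standard, cf. [25]. What is new is the use of the coupling weights to represent the whole perturbation series on one projected path, together with the fitted reference drift of Section 3.3.

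**Limitations.** The number of geometric steps is polynomial, not polylogarithmic, in $1/\delta$. It also depends polynomially on $\Lambda$, which for the networks of [19] can be quasi-polynomial in $n$. We prove adaptation to intrinsic dimension only on the cube, because a general body would require an analogue of Lemma 2.4. The exponent $9$ has not been optimised. Finally, Proposition 3.4 concerns arbitrary drifts and does not exclude faster samplers for accurate scores.

## A Proofs for Section 2

*Proof of Lemma 2.1.* The map $\Pi$ is 1-Lipschitz and $\Psi_{j+1}$ is $(1+\lambda\eta)$-Lipschitz. Hence
$$|d_{j+1}|\le(1+\lambda\eta)\frac{l-j-1}{l-j}|d_j|,\qquad\text{that is,}\qquad|u_{j+1}|\le(1+\lambda\eta)|u_j| .$$
It follows that $V:=\sum_j|u_j|^2/\eta\le\varsigma^2$. Moreover $u_{l-1}=d_{l-1}$, so $\widetilde Y_l=Y_l$.

Each $u_j$ is $\mathcal F_j$-measurable. Under the measure with density $\mathcal E=\mathcal E_{i,l}(v)$, the vectors $\xi_j'=\xi_j-u_j/\sqrt\eta$ are therefore independent standard Gaussians, independent of $\mathcal F_i$. In terms of these,
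$$\widetilde Y_{i+1}=\Pi(\Psi_i(Y_i)+v+\sqrt\eta\,\xi_i'),\qquad \widetilde Y_{j+1}=\Pi(\Psi_j(\widetilde Y_j)+\sqrt\eta\,\xi_j')\quad(j>i).$$
This proves (a).

Write $\mathcal E=e^{M-V/2}$ and work conditionally on $\mathcal F_i$. We have $\mathbb Ee^{\theta M-\theta^2V/2}=1$ for all real $\theta$. Taking $\theta=p$ gives (b). The identity also shows that $M$ is sub-Gaussian with variance proxy $\varsigma^2$. Since $|\mathcal E-1|\le|\log\mathcal E|(1+\mathcal E)$, the Cauchy–Schwarz inequality gives
$$\|\mathcal E-1\|_p\le(C\sqrt p\,\varsigma+\varsigma^2/2)(1+e^{p\varsigma^2}),$$
which proves (c). $\square$

For the next lemma, let $Z$ solve (2) on $[0,T]$ with $|c|\le\bar\beta$, and put $w_t=Z_0+B_t+\int_0^tc(Z_u,u)\,du$. With $\eta=T/N$ and $\Delta_jw=w_{(j+1)\eta}-w_{j\eta}$, define
$$\bar Z_0=Z_0,\qquad\bar Z_{(j+1)\eta}=\Pi(\bar Z_{j\eta}+\Delta_jw),$$
and extend $\bar Z$ as a step function.

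**Lemma A.1.** *We have $\Delta^2:=\sup_{t\le T}\mathbb E|Z_t-\bar Z_t|^2\le\mathcal PN^{-1/4}$, where $\mathcal P$ is a polynomial in $D,R,1/r_K,\bar\beta$ and $T$.*

*Proof.* Place the centre of the inner ball at the origin. Then $|z|\le R$ on $K$, and $\langle z,\mathbf n\rangle\le-r_K$ for every inward unit normal $\mathbf n$ at $z$. Let $\bar L_T$ be the total length of the projection steps of $\bar Z$. Expanding $|Z|^2$ and $|\bar Z|^2$ gives
$$2r_KL_T\le R^2+DT+2\int_0^T\langle Z,dw\rangle,\qquad 2r_K\bar L_T\le R^2+\sum_j|\Delta_jw|^2+2\sum_j\langle\bar Z_{j\eta},\Delta_jw\rangle .$$
Thus $\|L_T+\bar L_T\|_2$ is polynomially bounded.

The processes $Z$ and $\bar Z$ solve the Skorokhod problems for $w$ and for its step approximation. Let $\Omega$ be the uniform distance between these two inputs. Tanaka's inequality [27, Lemma 2.2] gives
$$|Z_t-\bar Z_t|^2\le\Omega^2+4\Omega(L_T+\bar L_T).$$
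Since $\mathbb E\Omega^4\lesssim N(D^2\eta^2+\bar\beta^4\eta^4)$, the claim follows from the Cauchy–Schwarz inequality. $\square$

*Proof of Lemma 2.2.* Apply Lemma 2.1(a) and (b) with $a_j=0$, $i=0$, $l=N$ and $v=x'-x$. Use Hölder's inequality, and let $N\to\infty$ by Lemma A.1. For continuous $\phi\ge0$ and $\theta>1$ we obtain
$$\int\phi\,q_h(x',\cdot)\le\Big(\int\phi^\theta q_h(x,\cdot)\Big)^{1/\theta}\exp\frac{|x-x'|^2}{2h(\theta-1)} . \tag{5}$$

(a) Take $\theta=2$, $h=\tau/4$ and $\phi=q_h(x',\cdot)$. Square (5) and integrate over $x\in x'+(\sqrt h/R)(K-x')$. This set is contained in $K$, lies within distance $\sqrt h$ of $x'$, and has volume $(\sqrt h/R)^D|K|$. We get $|K|\,q_{\tau/2}(x',x')\le e^{H_\tau}$. By the Cauchy–Schwarz inequality and the semigroup property, $|K|\,p_{t-\tau/2}\le e^{H_\tau}$ everywhere.

Now take $h=\tau/2$ and $\phi=e^{-H_\tau}|K|\,p_{t-h}\le1$, and put $\psi=H_\tau-\log(|K|p_t)\ge0$. Since $\phi^\theta\le\phi$, (5) gives
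$$\psi(x)-\psi(x')\le(\theta-1)\psi(x)+\frac{|x-x'|^2}{\tau(\theta-1)} .$$
Optimising over $\theta$ and letting $x'\to x$ yields
$$\tau|s_0(x,t)|^2\le4\big(H_\tau-\log(|K|\,p_t(x))\big). \tag{6}$$
Part (a) follows, because $\mathbb P(|K|p_t(X_t)<e^{-u})\le e^{-u}$.

(b) By (6) and Jensen's inequality, $\int|\nabla p_t|\le2\sqrt{H_\tau/\tau}$. Centre the inner ball at the origin. For $\theta\in[1/2,1)$,
$$\frac d{d\theta}\int_{\theta K}p_t=\frac1\theta\int_{\theta K}\big(Dp_t(z)+\langle z,\nabla p_t(z)\rangle\big)dz\le2\big(D+2R\sqrt{H_\tau/\tau}\big).$$
Points of $\theta K$ are at distance at least $(1-\theta)r_K$ from $\partial K$. Integrating from $1-\rho/r_K$ to $1$ proves (b) for $\rho\le r_K/2$. For larger $\rho$ the bound is trivial.

(c) Suppose $\operatorname{diam}K\le1$. Taking $\theta=h=2$ and $\phi=q_2(x',\cdot)/q_2(x,\cdot)$ in (5) bounds the chi-squared divergence between these two laws by $e^{1/2}-1$. Their total variation distance is therefore below $1/2$, and we iterate. On the cube, apply this to each coordinate. $\square$

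*Proof of Lemma 2.3.* Let $Y$ solve (1) from $x$. By symmetry of $q$, the reversed path given $X_t=x$ has density $M_h/M_0$ with respect to the law of $(Y_u)_{u\le h}$, where $M_u=p_{t-u}(Y_u)$.

The process $M$ is a bounded martingale in the filtration of $B$, and it is bounded away from zero. Hence $dM=\langle\vartheta,dB\rangle$ for some predictable $\vartheta$. While $Y$ is in the interior, Itô's formula identifies $\vartheta_u=\nabla p_{t-u}(Y_u)$. This covers almost every $u$, because $Y_u$ has a density.

Thus $M/M_0$ is the stochastic exponential of $\int\langle s_0(Y_u,t-u),dB_u\rangle$, whose integrand is bounded by (6). Both claims follow from Girsanov's theorem. $\square$

*Proof of Lemma 2.4.* Let $\mathsf d_t$ be the density of Brownian motion killed on leaving $(0,1)$. Then $\partial_y\mathsf q_t=-\partial_x\mathsf d_t$. Integration by parts gives $F_t'(y)=\int_0^1\mathsf d_t(y,x)\,dx$, which is a survival probability. Also
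$$\mathsf q_t^2\,\partial_yg_t=\mathsf q_t\,\partial_x\partial_y\mathsf q_t-\partial_x\mathsf q_t\,\partial_y\mathsf q_t . \tag{7}$$

*Case $t\ge1$.* We use the series
$$\mathsf q_t=1+2\sum_{j\ge1}e^{-j^2\pi^2t/2}\cos(j\pi x)\cos(j\pi y),\qquad\mathsf d_t=2\sum_{j\ge1}e^{-j^2\pi^2t/2}\sin(j\pi x)\sin(j\pi y).$$
We have $e^{-\pi^2t/2}<0.01$ and $|\sin j\pi z|\le j\sin\pi z$ on $[0,1]$, so the first terms dominate. This gives (b), together with
$$F_t'(y)\asymp e^{-\pi^2t/2}\sin\pi y,\qquad\partial_yg_t\asymp e^{-\pi^2t/2}\sin\pi x\,\sin\pi y .$$
Parts (a), (c) and (d) follow.

*Case $t\le1$.* Let $\varphi_t$ be the $\mathcal N(0,t)$ density, and put $\varrho(y)=\min\{1,\operatorname{dist}(y,\{0,1\})/\sqrt t\}$. We have $\mathsf q_t=\sum_z\varphi_t(z)$, where $z$ runs over the two progressions $x\pm y+2\mathbb Z$. Every such $z$ satisfies $|z|\ge|x-y|$, and hence $z^2\ge(x-y)^2+(|z|-|x-y|)^2$. Therefore, for $j\le3$,
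$$\sum_z(1+|z|/\sqrt t)^j\varphi_t(z)\lesssim(1+|x-y|/\sqrt t)^j\varphi_t(x-y). \tag{8}$$
Termwise differentiation and $\mathsf q_t\ge\varphi_t(x-y)$ now give (b).

The function $\partial_yg_t$ vanishes at $y\in\{0,1\}$. If $\varrho(y)<1$, integrate the third-order bound of (b) from the nearest endpoint. Otherwise use the second-order bound. In both cases
$$t\,|\partial_yg_t|\lesssim\varrho(y)(1+|x-y|/\sqrt t)^3. \tag{9}$$

Next we show that, for $h\in\{t/2,t\}$ and $\operatorname{dist}(x,\{0,1\})\ge\sqrt t/4$,
$$\mathsf d_h(y,x)\gtrsim\varrho(y)\,\varphi_h(x-y). \tag{10}$$
By symmetry we may assume $y\le1/2$. The Brownian bridge from $y$ to $x$ of duration $h$ avoids $0$ with probability $1-e^{-2xy/h}\gtrsim\varrho(y)$. Given this, it is a three-dimensional Bessel bridge. It can therefore be realised as the norm of a Brownian bridge in $\mathbb R^3$ between two points of norms $y$ and $x$.

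That norm is at most $\max(x,y)\le1-\sqrt t/4$ plus the supremum of the norm of a bridge from $0$ to $0$. This supremum is below $\sqrt t/4$ with probability at least a universal constant, which proves (10). Integrating (10) in $x$ gives $F_t'\gtrsim\varrho$. The reverse bound is the survival probability on a half-line. This proves (a).

It remains to bound $\partial_yg_t$ from below. Let $y_1<y_2$ and $x_1<x_2$ lie in $(0,1)$. By the Karlin–McGregor formula [20], $\det[\mathsf q_t(y_a,x_b)]_{a,b\le2}$ is the transition density of two independent reflected motions killed when they meet. Realise these motions as $f(B^1)$ and $f(B^2)$, for free Brownian motions started at $y_1$ and $y_2$.

They meet exactly when $(B^2-B^1)/2$ or $(B^2+B^1)/2$ hits $\mathbb Z$. These two processes are independent Brownian motions of variance $t/2$, started in $(0,1)$. Keeping only the paths with $(B^1_t,B^2_t)=(x_1,x_2)$, we obtain
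$$\det[\mathsf q_t(y_a,x_b)]\ge\tfrac12\,\mathsf d_{t/2}\Big(\frac{y_2-y_1}2,\frac{x_2-x_1}2\Big)\,\mathsf d_{t/2}\Big(\frac{y_1+y_2}2,\frac{x_1+x_2}2\Big).$$
Divide by $(x_2-x_1)(y_2-y_1)$ and let the pairs merge at $x$ and $y$. By (7),
$$\mathsf q_t^2\,\partial_yg_t\ge\frac{\pi^2}4\sum_{j\ge1}j^2e^{-j^2\pi^2t/4}\;\mathsf d_{t/2}(y,x)\gtrsim t^{-3/2}\,\mathsf d_{t/2}(y,x).$$
In particular $\partial_yg_t\ge0$, which with (9) and (a) proves (c). By (8) we have $\mathsf q_t^2\lesssim t^{-1/2}\varphi_{t/2}(x-y)$. Combining this with (10) proves (d). $\square$

*Proof of Lemma 2.5.* Write $F=F_t$. Given $X_0$, the vector $X_t-F(X_0)$ has independent centred coordinates, which are sub-Gaussian with variance proxy $\tau$. For $t\le1$ this is Gaussian concentration for the 1-Lipschitz map $f$. For $t\ge1$ it is Hoeffding's lemma.

Let $\mathcal N$ be the set of centres in (H3), projected onto the cube. Let $y^*\in\mathcal N$ be nearest to $X_0$, so that $|F(y^*)-F(X_0)|\le\sqrt{k\tau}$. Let $\widetilde y\in\mathcal N$ minimise $|X_t-F(\cdot)|$. Then
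$$|F(\widetilde y)-F(y^*)|^2\le2\langle X_t-F(y^*),F(\widetilde y)-F(y^*)\rangle .$$
A union bound over $\mathcal N$ gives $|F(\widetilde y)-F(X_0)|\le6\sqrt{\tau(k+u)}$ with probability at least $1-e^{-u}$.

Let $X_0'$ be a copy of $X_0$ that is conditionally independent of it given $X_t$. Since $\widetilde y$ is a function of $X_t$, the same bound holds for $X_0'$. Consequently, on an event $E$ of probability at least $1-6De^{-u/2}$,
$$|F(X_0)-F(X_0')|\le12\sqrt{\tau(k+u)},\qquad\|X_t-X_0\|_\infty\vee\|X_t-X_0'\|_\infty\le\sqrt{u\tau}.$$
On $E$, Lemma 2.4(c) gives $|g_t(X_0',X_t)-g_t(X_0,X_t)|\lesssim u^{3/2}\sqrt{(k+u)/\tau}$. Off $E$, this difference is at most $C\sqrt D/\tau$ by Lemma 2.4(b).

Finally, $s_0(X_t,t)=\mathbb E[g_t(X_0',X_t)\mid X_t,X_0]$. Hence
$$|s_0(X_t,t)-g_t(X_0,X_t)|\lesssim u^{3/2}\sqrt{(k+u)/\tau}+\sqrt D\,\tau^{-1}\,\mathbb P(E^c\mid X_t,X_0).$$
By Markov's inequality, the last term exceeds $\tau^{-1/2}$ with probability at most $6D^{3/2}\tau^{-1/2}e^{-u/2}$. $\square$

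## B Remaining proofs for Section 3

*Proof of Proposition 3.2.* We use $Z$, $w$, $\bar Z$ and $\Delta$ from Lemma A.1. Change measure so that $w$ has drift $c(\bar Z_u,\eta\lfloor u/\eta\rfloor)$. Under the new measure, $\bar Z$ is the chain (3). By Girsanov's theorem, the relative entropy of the original measure with respect to the new one is at most $T\bar\Lambda^2(\Delta^2+\eta^2)$. By Pinsker's inequality, it remains to compare the laws of $Z_T$ and $\bar Z_T$ under the original measure.

Let $\rho>0$, and let $\sigma\le T/2$ be a multiple of $\eta$. Let $E$ be the event that

- $\operatorname{dist}(Z_{T-\sigma},\partial K)\ge\rho$,
- $|Z_{T-\sigma}-\bar Z_{T-\sigma}|\le\rho/2$, and
- $|w_t-w_{T-\sigma}|<\rho/2$ for all $t\in[T-\sigma,T]$.

On $E$, neither process is reflected after time $T-\sigma$, so both increase by $w_T-w_{T-\sigma}$. Given the past at time $T-\sigma$, this increment is within total variation distance $\bar\beta\sqrt\sigma/2$ of $\mathcal N(0,\sigma I_D)$. Therefore
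$$\mathrm{TV}(Z_T,\bar Z_T)\le2\,\mathbb P(E^c)+\bar\beta\sqrt\sigma+\Delta/\sqrt\sigma .$$

To bound the failure of the first condition in $E$, remove the drift during the preceding time $h=\min\{1,T/2,\bar\beta^{-2}\}$. The Girsanov density has second moment at most $e$. The Cauchy–Schwarz inequality and Lemma 2.2(b) then bound this probability by $\mathcal P\sqrt\rho$, for a polynomial $\mathcal P$ in the parameters. Markov's and Doob's inequalities handle the other two conditions, so
$$\mathbb P(E^c)\le\mathcal P\sqrt\rho+\frac{2\Delta}\rho+\frac{C(\sqrt{D\sigma}+\bar\beta\sigma)}\rho .$$
Choose first $\rho$ and then $\sigma$ polynomially small. Finally, take $N$ polynomially large and apply Lemma A.1. $\square$

*Proof of Proposition 3.4.* Let $\theta=12/\sqrt{\beta^2T}\le1/2$. Take drifts $b_j\in\{-\beta,\beta\}$ that are constant in space and independent over $j$. Under the first prior they have mean $0$, and under the second they have mean $\theta\beta$.

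Under either prior, $Z_N=x+\eta\sum_jb_j+\sqrt T\,\mathcal N(0,1)$ has variance at most $2T$. The two means differ by $12\sqrt T$. By Chebyshev's inequality, the two laws of $Z_N$ are at total variation distance at least $8/9$. The two laws of the algorithm's output are therefore at distance greater than $1/2$.

Let $\nu$ be the expected number of evaluations under the first prior. Each evaluation at a new index contributes relative entropy $-\frac12\log(1-\theta^2)\le\theta^2$, and repeated indices contribute nothing. The chain rule and Pinsker's inequality give $1/2\le\sqrt{\theta^2\nu/2}$. Hence $\nu\ge\beta^2T/288$, and some drift in the support of the first prior requires at least this many evaluations in expectation. $\square$
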